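\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\lavec}{\vec{\lambda}}
\newcommand{\muvec}{\vec{\mu}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\SSP}{\mathrm{SSP}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof that the Symplectic Schur Process is Determinantal}
\author{Claude}
\date{Autonomous unpublished manuscript}

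\begin{document}
\maketitle

\begin{abstract}
Cuenca and Mucciconi showed that the symplectic Schur process is determinantal and computed its correlation kernel. We give an elementary proof of this theorem, for arbitrary specializations and at all levels. Modulo terms of high degree, the correlation functions are governed by a finite system of linear equations. We solve this system by \emph{folding} a Laurent polynomial, $w^n\mapsto w^{|n|}$, and the solution is the double contour integral. The argument uses no Cauchy-type identity, no residue calculus and no Fock space.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

The Schur process of Okounkov and Reshetikhin~\cite{OR} is a measure on sequences of partitions whose weights are products of skew Schur functions. Its correlation functions are minors of a kernel given by a double contour integral. This has been proved with free fermions~\cite{OR}, with the Eynard--Mehta theorem~\cite{EM,J,BR}, and with Macdonald difference operators~\cite{A}.

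Cuenca and Mucciconi~\cite{CM} introduced an analogue in type~C, the \emph{symplectic Schur process}. It gives to partitions $\lavec=(\la^{(1)},\dots,\la^{(k)})$ and $\muvec=(\mu^{(1)},\dots,\mu^{(k-1)})$ a mass proportional to
\begin{equation}\label{eq:W}
\cW(\lavec,\muvec):=s_{\la^{(1)}}(\cB^1)\prod_{j=1}^{k-1}\Big[s_{\la^{(j)}/\mu^{(j)}}(\cA^j)\,T_{\mu^{(j)},\la^{(j+1)}}(\cB^{j+1})\Big]\,\SP_{\la^{(k)}}(\cA^k).
\end{equation}
Here $\cA^j,\cB^j$ are specializations, $\SP_\la$ is a universal symplectic character and $T_{\mu,\la}$ is a down-up Schur function; see Section~\ref{sec:background}. The main theorem of~\cite{CM} says that this process is determinantal as well.

The proof in~\cite{CM} adapts that of Borodin and Rains~\cite{BR}. It first evaluates the partition function by means of new Cauchy-type identities. It then specializes $\cA^k$ and $\cB^1$ to finitely many variables, applies the Eynard--Mehta theorem, and inverts the Gram matrix by recognizing its cofactors as smaller partition functions. The result is a sum of residues, which is converted to a contour integral. For the control of truncation errors, it refers to~\cite{BR}.

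We know of no other proof for $k>1$. The case $k=1$ is due to Betea~\cite{B1,B2}. His argument uses Baker's twisted vertex operators~\cite{Ba} and a Cauchy determinant of type BC, and he also sketches one by difference operators. Closely related measures on single partitions are treated with vertex operators in~\cite{CJ}.

\subsection{Main result}

We give a new proof of the following statement, which is \cite[Theorems~1.2 and~5.18]{CM}.

\begin{thm}[See Theorem~\ref{thm:det} in the text]
For all $k\ge1$ and all specializations, the points $\la^{(j)}_n-n$ and $\mu^{(j)}_n-n$ of the symplectic Schur process form a determinantal point process on $2k-1$ copies of $\Z$, with the correlation kernel~\eqref{eq:kernel}.
\end{thm}

The idea is as follows. Record a particle at $u$ by the monomial $w^{-u-1}$. Each step of the process then acts as multiplication by a function of $w$. The empty partition at the start corresponds to the polynomials in $w$. The symplectic character at the end corresponds, up to a factor, to the Laurent polynomials that change sign under $w\mapsto w^{-1}$. Finding the kernel amounts to splitting a Laurent polynomial $f$ into two parts of these two kinds, and this is immediate:
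\begin{equation}\label{eq:fold}
f=f^\flat+(f-f^\flat),\qquad\text{where}\quad\Big(\sum_n f_nw^n\Big)^{\flat}:=\sum_n f_nw^{|n|}.
\end{equation}
The cross factor in the kernel is the generating series of this folding:
\[
\frac{1-w^2}{(1-zw)(1-z^{-1}w)}=\sum_{n\in\Z}z^{-n}w^{|n|}.
\]
Moreover, the solution obtained in this way has finite support modulo terms of high degree. It therefore solves the truncated problem exactly, and there is no error to control.

The proof relies only on the Jacobi--Trudi formula, the Newell--Littlewood rule, the Cauchy--Binet formula and the Schur complement formula. No result of~\cite{CM} is assumed, and neither is the Eynard--Mehta theorem.

\subsection{Sources of the method}

The block matrix in Step~4 below is essentially the one with which Borodin and Rains prove the Eynard--Mehta theorem~\cite[Section~1]{BR}. Obtaining local statistics from an inverse matrix, and checking a candidate inverse directly, is familiar from dimer models~\cite{Ke,BBCCR}. In type~A, Johansson~\cite{J} inverts the Gram matrix asymptotically by a Wiener--Hopf factorization. Our splitting plays the same role, and it is close to the factorization into a one-sided and an even factor that Basor and Ehrhardt use for Toeplitz\,+\,Hankel operators~\cite{BE1,BE2}. What we contribute is the explicit solution~\eqref{eq:gamma} by folding, together with the observation that it makes the truncation exact.

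\section{Background on symmetric functions}\label{sec:background}

Our notation follows~\cite[Ch.~I]{M}. Let $\Lambda$ be the real algebra of symmetric functions, with power sums $p_n$ and complete symmetric functions $h_n$, where $h_n=0$ for $n<0$. The union $\rho\cup\sigma$ of two specializations adds their power sums. We write
\[
H(\rho;w):=\sum_{n\ge0}h_n(\rho)w^n=\exp\sum_{n\ge1}\frac{p_n(\rho)w^n}{n},
\]
so that $H(\rho\cup\sigma;w)=H(\rho;w)H(\sigma;w)$. The coefficient of $w^a$ in $f$ is denoted by $[w^a]f$.

\subsection{Schur functions and universal symplectic characters}

For any $N\ge1$ that is at least the length of the partitions involved,
\begin{align}
s_{\la/\mu}&=\det_{1\le n,l\le N}\big[h_{\la_n-\mu_l-n+l}\big],\label{eq:JT}\\
\SP_\la&=\frac12\det_{1\le n,l\le N}\big[h_{\la_n-n+l}+h_{\la_n-n-l+2}\big].\label{eq:SP}
\end{align}
The first is the Jacobi--Trudi formula~\cite[I.(5.4)]{M}. The second defines the \emph{universal symplectic character}~\cite{KT}. It does not depend on $N$, because a row with $n\ge2$ and $\la_n=0$ has $1$ on the diagonal and zeros to the left of it.

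\subsection{The down-up Schur functions}

Let $c^\la_{\mu,\nu}$ and $d^\la_{\mu,\nu}$ be the structure constants of $\Lambda$ in the bases $\{s_\la\}$ and $\{\SP_\la\}$, respectively. The \emph{down-up Schur functions} of~\cite{CM} are $T_{\la,\mu}:=\sum_\nu d^\la_{\mu,\nu}s_\nu$. The classical Newell--Littlewood rule (\cite{N,L2}, \cite[Theorem~3.1]{K}) states that
\[
d^\la_{\mu,\nu}=\sum_{\kappa,\alpha,\beta}c^\la_{\kappa,\alpha}\,c^\mu_{\kappa,\beta}\,c^\nu_{\alpha,\beta}.
\]
Multiplying by $s_\nu$ and summing over $\nu$ gives, as observed in~\cite{CM},
\begin{equation}\label{eq:downup}
T_{\la,\mu}=\sum_{\kappa,\alpha,\beta}c^\la_{\kappa,\alpha}\,c^\mu_{\kappa,\beta}\,s_\alpha s_\beta=\sum_\kappa s_{\la/\kappa}\,s_{\mu/\kappa}.
\end{equation}

\section{The symplectic Schur process}

\subsection{Definition}

As in~\cite{CM}, the specializations $\cA^1,\dots,\cA^k,\cB^1,\dots,\cB^k$ are formal. That is, we work in $\Lambda^{\otimes2k}$, completed with respect to the total degree. Numerical values are discussed in Section~\ref{sec:numerical}. We abbreviate $\cA^{[i,j]}:=\cA^i\cup\dots\cup\cA^j$, and likewise for $\cB$.

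\begin{df}
The \emph{symplectic Schur process} is $\mathbb{P}^\SSP:=\cW/\cZ$, where $\cW$ is the weight~\eqref{eq:W} and $\cZ:=\sum_{\lavec,\muvec}\cW(\lavec,\muvec)$.
\end{df}

Only finitely many tuples contribute to each degree (see Step~1 below), and $\cZ$ has constant term $1$, so the definition makes sense. The \emph{levels} of the process are the symbols
\[
1<1'<2<2'<\dots<(k-1)'<k.
\]
The point configuration $\cL(\lavec,\muvec)$ consists of all pairs $(j,\la^{(j)}_n-n)$ and $(j',\mu^{(j)}_n-n)$ with $n\ge1$. To each level we attach a function:
\begin{equation}\label{eq:F}
F_j(w):=\frac{H(\cA^{[j,k]};w)}{H(\cB^{[1,j]};w)H(\cB^{[1,j]};w^{-1})},\qquad
F_{j'}(w):=\frac{H(\cA^{[j+1,k]};w)}{H(\cB^{[1,j]};w)H(\cB^{[1,j]};w^{-1})}.
\end{equation}

\subsection{Correlation functions}

\begin{thm}[Cuenca--Mucciconi]\label{thm:det}
Let $i_1,\dots,i_S$ be levels and $u_1,\dots,u_S$ integers, with the pairs $(i_q,u_q)$ distinct. Then
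\begin{equation}\label{eq:main}
\sum_{\{(i_1,u_1),\dots,(i_S,u_S)\}\subset\cL(\lavec,\muvec)}\mathbb{P}^\SSP(\lavec,\muvec)=\det_{1\le q,r\le S}\big[K^\SSP(i_q,u_q;i_r,u_r)\big],
\end{equation}
where, for any two levels $i,j$, primed or not,
\begin{equation}\label{eq:kernel}
K^\SSP(i,u;j,v)=\frac1{(2\pi\mathrm i)^2}\oint\!\!\oint\frac{F_j(z)}{F_i(w)}\,\frac{1-w^2}{(1-zw)(1-z^{-1}w)}\,\frac{\dd z\,\dd w}{z^{v+2}w^{-u}}.
\end{equation}
The contours are positively oriented circles about $0$, with $|w|<\min\{|z|,|z|^{-1}\}$ if $i\le j$, and $|z|<|w|<|z|^{-1}$ if $i>j$.
\end{thm}

\begin{rem}
The integral stands for the coefficient of $z^{v+1}w^{-u-1}$ in the product of $F_j(z)/F_i(w)$ and the cross factor, the latter being expanded in the indicated region. Summing two geometric series, we find
\begin{equation}\label{eq:cross}
\frac{1-w^2}{(1-zw)(1-z^{-1}w)}=\frac{1}{1-z^{-1}w}+\frac{zw}{1-zw}=\sum_{n\in\Z}z^{-n}\big(w^{|n|}-\one_{i>j}\,w^n\big).
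\end{equation}
In each degree, $F_j(z)/F_i(w)$ is a Laurent polynomial, so the coefficient is a finite sum. Extracting the coefficient in $z$ first and using the notation~\eqref{eq:fold}, we obtain
\begin{equation}\label{eq:Kfold}
K^\SSP(i,u;j,v)=[w^{-u-1}]\,\frac{f^\flat-\one_{i>j}\,f}{F_i},\qquad f:=w^{-v-1}F_j(w).
\end{equation}
\end{rem}

\begin{rem}
In~\eqref{eq:F}, priming a level shortens the range of $\cA$ at that same level. In the printed statement of \cite[Theorem~5.18]{CM}, the substitutions for the two mixed blocks $(i,j')$ and $(i',j)$ are interchanged. This is a misprint, apparently left over from the transposition of the kernel at the end of the proof there.

To see that it must be corrected, take $k=2$, $\cA^1=(a)$, $\cB^1=(b)$, and $\cA^2,\cB^2$ empty. Then $\mu^{(1)}=\varnothing$ almost surely, and the correlation of $(1,0)$ and $(1',-1)$ is $ab(1-ab)$. The diagonal entries of the kernel are $ab(1-ab)$ and $1$. The interchanged rule gives off-diagonal entries $b+\cdots$ and $a+\cdots$, which would cancel the term $ab$.
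\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
It suffices to prove~\eqref{eq:main} modulo terms of degree greater than $d$, for every $d$. We therefore work over the quotient $R$ of $\Lambda^{\otimes2k}$ by these terms. Each $H(\rho;w)$ is now an invertible element of $R[w]$, and every function of $w$ below is a Laurent polynomial. We call $f$ \emph{even} if $f(w^{-1})=f(w)$, and \emph{odd} if $f(w^{-1})=-f(w)$.

\medskip
\noindent{\bf Step 1: Reformulation as a chain of steps up and down.}
Expand each factor $T$ in~\eqref{eq:W} by~\eqref{eq:downup}, and put $\kappa^{(0)}:=\varnothing$ and $m:=3k-2$. Then $\cW$ becomes a sum, over $\kappa^{(1)},\dots,\kappa^{(k-1)}$, of weights of chains
\[
(\nu^0,\nu^1,\dots,\nu^m):=\big(\kappa^{(0)},\la^{(1)},\mu^{(1)},\kappa^{(1)},\la^{(2)},\mu^{(2)},\kappa^{(2)},\dots,\la^{(k)}\big).
\]
The weight of a chain is $\SP_{\nu^m}(\cA^k)$ times one factor for each step $\nu^{t-1}\to\nu^t$. The table lists these factors and assigns a \emph{symbol} $U_t$ to each step.
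\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{step}&\text{factor}&\text{symbol }U_t\\\hline
\kappa^{(j-1)}\to\la^{(j)}&s_{\la^{(j)}/\kappa^{(j-1)}}(\cB^j)&H(\cB^j;w^{-1})\\
\la^{(j)}\to\mu^{(j)}&s_{\la^{(j)}/\mu^{(j)}}(\cA^j)&H(\cA^j;w)\\
\mu^{(j)}\to\kappa^{(j)}&s_{\mu^{(j)}/\kappa^{(j)}}(\cB^{j+1})&H(\cB^{j+1};w)
\end{array}
\]
The degree of a factor is the number of boxes added or removed in that step. Hence a chain has weight zero in $R$ unless $|\nu^t|\le d$ for all $t$.

Level $j$ occurs at time $t=3j-2$, and level $j'$ at time $t=3j-1$. Define
\[
Q_0:=\frac{H(\cA^{[1,k]};w)}{H(\cB^1;w)},\qquad Q_t:=\frac{Q_{t-1}}{U_t}\quad(1\le t\le m).
\]
By~\eqref{eq:F}, we have $Q_{3j-2}=F_j$ and $Q_{3j-1}=F_{j'}$. Let $t_q\ge1$ be the time of level $i_q$, and put $a_q:=-u_q-1$. Then $(i_q,u_q)\in\cL$ if and only if $a_q=n-1-\nu^{t_q}_n$ for some $n\ge1$.

\medskip
\noindent{\bf Step 2: Folding solves a boundary value problem.}
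For each $r=1,\dots,S$, define
\begin{equation}\label{eq:gamma}
\gamma^r_t:=\frac{\one_{t\ge t_r}\,f-f^\flat}{Q_t}\quad(0\le t\le m),\qquad\text{where } f:=w^{a_r}Q_{t_r}.
\end{equation}
These Laurent polynomials have three properties.
\begin{itemize}
\item[(a)] $\gamma^r_0\in R[w]$. Indeed, both $f^\flat$ and $1/Q_0$ are polynomials.
\item[(b)] $\gamma^r_t-U_t\gamma^r_{t-1}=\one_{t=t_r}\,w^{a_r}$ for $1\le t\le m$. Indeed, $U_t/Q_{t-1}=1/Q_t$.
\item[(c)] $H(\cA^k;w)\,\gamma^r_m$ is odd. Indeed, $f-f^\flat$ is odd, and $H(\cA^k;w)/Q_m=H(\cB^{[1,k]};w)H(\cB^{[1,k]};w^{-1})$ is even.
\end{itemize}
Comparing~\eqref{eq:gamma} with~\eqref{eq:Kfold}, and recalling that the pairs $(t_q,a_q)$ are distinct, we also have
\begin{equation}\label{eq:Kgamma}
K^\SSP(i_q,u_q;i_r,u_r)=\delta_{q,r}-[w^{a_q}]\,\gamma^r_{t_q}.
\end{equation}

\medskip
\noindent{\bf Step 3: The generating function is a finite determinant.}
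Choose $N>d$ so large that the finitely many $\gamma^r_t$ and $w^{a_r}$ all lie in the free $R$-module $V$ with basis $w^a$, $-N\le a<N$. Let $V_+\subset V$ be the span of the $w^a$ with $0\le a<N$. The map
\[
\nu\mapsto I(\nu):=\{n-1-\nu_n:1\le n\le N\}
\]
is a bijection from the partitions inside the $N\times N$ square to the $N$-element subsets of $\{-N,\dots,N-1\}$. The set $I(\varnothing)$ indexes the basis of $V_+$.

Let $\widehat U_t:V\to V$ be multiplication by $U_t$, followed by deletion of the monomials outside $V$. We restrict $\widehat U_1$ to $V_+$. The $(a,b)$ entry of $\widehat U_t$ is $h_{b-a}(\rho)$ if $U_t=H(\rho;w^{-1})$, and $h_{a-b}(\rho)$ if $U_t=H(\rho;w)$. By~\eqref{eq:JT}, its minor with rows $I(\nu^t)$ and columns $I(\nu^{t-1})$ is the factor of step $t$.

Next let $e_0:=1$ and $e_l:=w^l+w^{-l}$ for $l\ge1$. Define $\Psi:V\to V_+$ by declaring the $l$-th coordinate of $\Psi y$ to be
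\[
[w^0]\big(e_l\,H(\cA^k;w)\,y\big),\qquad 0\le l<N.
\]
The $(l,a)$ entry of $\Psi$ is $h_{l-a}(\cA^k)+h_{-l-a}(\cA^k)$, halved when $l=0$. By~\eqref{eq:SP}, its minor with columns $I(\nu^m)$ is $\SP_{\nu^m}(\cA^k)$.

Finally, take indeterminates $g_1,\dots,g_S$. Let $D_t$ be the diagonal matrix on $V$ with entry $1+g_q$ at $a_q$ for each $q$ with $t_q=t$, and with entry $1$ elsewhere. All chains of nonzero weight lie inside the $N\times N$ square. Also, $n-1-\nu_n\ge N>a_q$ for $n>N$, so $(i_q,u_q)\in\cL$ if and only if $a_q\in I(\nu^{t_q})$. The Cauchy--Binet formula thus gives
\begin{equation}\label{eq:CB}
\cZ(g):=\sum_{\lavec,\muvec}\cW(\lavec,\muvec)\prod_{q:\,(i_q,u_q)\in\cL(\lavec,\muvec)}(1+g_q)=\det\big(\Psi D_m\widehat U_m\cdots D_2\widehat U_2D_1\widehat U_1\big).
\end{equation}

\medskip
\noindent{\bf Step 4: Factorization of a block matrix.}
On $V_+\oplus V^{\oplus m}$, with summands numbered $0,1,\dots,m$, consider
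\[
M_g:=\begin{pmatrix}
0&&&\Psi D_m\\
-\widehat U_1&1&&\\
&\ddots&\ddots&\\
&&-\widehat U_mD_{m-1}&1
\end{pmatrix}.
\]
Its $(t,t-1)$ block is $-\widehat U_tD_{t-1}$, where $D_0:=1$. The part acting on $V^{\oplus m}$ is unitriangular, and its Schur complement is the matrix in~\eqref{eq:CB}. Hence $\det M_g=\cZ(g)$. In particular, $\det M=\cZ$, where $M$ denotes $M_g$ at $g=0$.

Let $\Delta$ be the diagonal matrix with entry $g_r$ at position $(t_r,a_r)$ for each $r$, and zeros elsewhere. Passing from $M$ to $M_g$ multiplies the off-diagonal entries of column $(t_r,a_r)$ by $1+g_r$, while the diagonal entry stays equal to $1$. Therefore
\[
M_g=M+(M-1)\Delta.
\]

By (a) and the choice of $N$, the vector $\gamma^r:=(\gamma^r_0,\dots,\gamma^r_m)$ lies in $V_+\oplus V^{\oplus m}$. By (b), $U_t\gamma^r_{t-1}$ lies in $V$, so it equals $\widehat U_t\gamma^r_{t-1}$. By (c), $\Psi\gamma^r_m=0$, because each $e_l$ is even and an odd Laurent polynomial has no constant term. Together with (b), this says that $M\gamma^r$ is the basis vector at position $(t_r,a_r)$.

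Let $\Gamma$ be the square matrix whose column $(t_r,a_r)$ is $\gamma^r$ for each $r$, and whose other columns vanish. We have just shown that $M\Gamma\Delta=\Delta$, whence
\[
M_g=M\big(1+(1-\Gamma)\Delta\big).
\]
The second factor differs from the identity only in the $S$ columns $(t_r,a_r)$. Taking determinants and using~\eqref{eq:Kgamma}, we get
\[
\cZ(g)=\cZ\cdot\det_{1\le q,r\le S}\big[\delta_{q,r}+K^\SSP(i_q,u_q;i_r,u_r)\,g_r\big].
\]
Comparing the coefficients of $g_1\cdots g_S$ yields~\eqref{eq:main}.
\end{proof}

\section{Complements}

The proof above is complete and does not depend on this section. We record the closed form of the normalization and the numerical meaning of the theorem, so that these need not be taken from~\cite{CM} either.

\subsection{The partition function}

Put
\[
H(\rho;\sigma):=\exp\sum_{n\ge1}\frac{p_n(\rho)p_n(\sigma)}n,\qquad
G(\rho):=\exp\sum_{n\ge1}\frac{p_{2n}(\rho)-p_n(\rho)^2}{2n}.
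\]

\begin{prop}[{\cite[Theorem~5.8]{CM}}]\label{prop:Z}
We have $\cZ=\prod_{1\le i\le j\le k}H(\cA^j;\cB^i)\prod_{j=1}^kG(\cB^j)$.
\end{prop}

\begin{proof}
Sum over the chain of Step~1 from left to right, using the classical identities~\cite[I.5]{M}
\[
\sum_\la s_\la(\rho)s_{\la/\mu}(\sigma)=H(\rho;\sigma)s_\mu(\rho),\qquad
\sum_\kappa s_\kappa(\rho)s_{\la/\kappa}(\sigma)=s_\la(\rho\cup\sigma).
\]
Finish with Littlewood's identity $\sum_\la s_\la(\rho)\SP_\la(\sigma)=G(\rho)H(\rho;\sigma)$~\cite{L1,KT}. The result is
\[
G(\cB^{[1,k]})\prod_{j=1}^kH(\cA^j;\cB^{[1,j]})\prod_{j=1}^{k-1}H(\cB^{j+1};\cB^{[1,j]}).
\]
It remains to apply $G(\rho\cup\sigma)H(\rho;\sigma)=G(\rho)G(\sigma)$ repeatedly.
\end{proof}

\subsection{Numerical specializations}\label{sec:numerical}

\begin{cor}
Suppose that the specializations are real, with $p_n(\cA^j)/n=O(r_\cA^n)$ and $p_n(\cB^j)/n=O(r_\cB^n)$, where $0<r_\cB<r_*:=\min\{1,1/r_\cA\}$. Take both radii in~\eqref{eq:kernel} from the interval $(r_\cB,r_*)$, ordered as in Theorem~\ref{thm:det}. Then~\eqref{eq:main} holds numerically, when sums of weights are grouped by degree in $\cB^1,\dots,\cB^k$.

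No grouping is needed if the $\cB^j$ are Schur-positive and all $\cW(\lavec,\muvec)\ge0$. This includes the probability measures of \cite[Section~5.5]{CM}.
\end{cor}

\begin{proof}
Multiply~\eqref{eq:main} by $\cZ$, and replace $p_n(\cB^j)$ by $\varepsilon^np_n(\cB^j)$. Each coefficient in $\varepsilon$ is a polynomial in the power sums. On the left, this holds because only the $\cB^j$ add boxes. On the right, it holds because the factors $H(\cA^j;\cdot)^{\pm1}$ contain no negative powers, so only finitely many terms of~\eqref{eq:cross} contribute. The formal identity therefore specializes to an identity of power series in $\varepsilon$.

By Proposition~\ref{prop:Z} and~\eqref{eq:kernel}, the right side is analytic in a disc of radius greater than $1$. So the left side converges to it at $\varepsilon=1$. The same applies to $\cZ$ itself. Under the positivity assumption, every chain of Step~1 has nonnegative weight, and the order of summation is irrelevant.
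\end{proof}

\subsection{The orthogonal analogue}

The character $\SP$ entered the proof only through $\Psi$ and the choice of folding. Replace $\SP_{\la^{(k)}}$ in~\eqref{eq:W} by the universal orthogonal character $\mathrm O_\la=\det[h_{\la_n-n+l}-h_{\la_n-n-l}]$, and normalize by the total mass. In Step~3 we then take $e_l:=w^{-l}-w^{l+2}$, and we fold by
\[
w^l\mapsto w^l,\qquad w^{-1}\mapsto0,\qquad w^{-l-2}\mapsto-w^l\qquad(l\ge0).
\]
Now $w(f-f^\flat)$ is even and $w^{-1}e_l$ is odd, so $\Psi\gamma^r_m=0$ as before. The generating series of this folding is
\[
\sum_{l\ge0}w^l\big(z^{-l}-z^{l+2}\big)=\frac{1-z^2}{(1-zw)(1-z^{-1}w)}.
\]
Hence Theorem~\ref{thm:det} holds for the orthogonal process, with $1-w^2$ replaced by $1-z^2$. The existence of orthogonal versions was anticipated in~\cite{CM}, and for $k=1$ this is the orthogonal kernel of Betea~\cite{B1}.

\begin{thebibliography}{99}

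\bibitem{A} A.~Aggarwal, Correlation functions of the Schur process through Macdonald difference operators, \emph{J. Combin. Theory Ser. A} 131 (2015), 88--118.

\bibitem{Ba} T.~H.~Baker, Vertex operator realization of symplectic and orthogonal $S$-functions, \emph{J. Phys. A} 29 (1996), 3099.

\bibitem{BE1} E.~L.~Basor and T.~Ehrhardt, Factorization theory for a class of Toeplitz + Hankel operators, \emph{J. Operator Theory} 51 (2004), 411--433.

\bibitem{BE2} E.~L.~Basor and T.~Ehrhardt, Determinant computations for some classes of Toeplitz--Hankel matrices, arXiv:0804.3073.

\bibitem{B1} D.~Betea, Correlations for symplectic and orthogonal Schur measures, arXiv:1804.08495.

\bibitem{B2} D.~Betea, Determinantal point processes from symplectic and orthogonal characters and applications, \emph{S\'em. Lothar. Combin.} 84B (2020), Art.~41.

\bibitem{BR} A.~Borodin and E.~M.~Rains, Eynard--Mehta theorem, Schur process, and their Pfaffian analogs, \emph{J. Stat. Phys.} 121 (2005), 291--317.

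\bibitem{BBCCR} C.~Boutillier, J.~Bouttier, G.~Chapuy, S.~Corteel and S.~Ramassamy, Dimers on rail yard graphs, \emph{Ann. Inst. Henri Poincar\'e D} 4 (2017), 479--539.

\bibitem{CJ} Z.~Cai, B.~Jiang, N.~Jing, Z.~Li and Q.~Ye, Measures and generalizations of dual Littlewood identities, arXiv:2607.14362.

\bibitem{CM} C.~Cuenca and M.~Mucciconi, The symplectic Schur process, arXiv:2407.02415.

\bibitem{EM} B.~Eynard and M.~L.~Mehta, Matrices coupled in a chain: I. Eigenvalue correlations, \emph{J. Phys. A} 31 (1998), 4449--4456.

\bibitem{J} K.~Johansson, Discrete polynuclear growth and determinantal processes, \emph{Comm. Math. Phys.} 242 (2003), 277--329.

\bibitem{Ke} R.~Kenyon, Local statistics of lattice dimers, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997), 591--618.

\bibitem{K} K.~Koike, On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters, \emph{Adv. Math.} 74 (1989), 57--86.

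\bibitem{KT} K.~Koike and I.~Terada, Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$, \emph{J. Algebra} 107 (1987), 466--511.

\bibitem{L1} D.~E.~Littlewood, \emph{The Theory of Group Characters and Matrix Representations of Groups}, 2nd ed., Oxford University Press, 1950.

\bibitem{L2} D.~E.~Littlewood, Products and plethysms of characters with orthogonal, symplectic and symmetric groups, \emph{Canad. J. Math.} 10 (1958), 17--32.

\bibitem{M} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{N} M.~J.~Newell, Modification rules for the orthogonal and symplectic groups, \emph{Proc. Roy. Irish Acad. Sect. A} 54 (1951), 153--163.

\bibitem{OR} A.~Okounkov and N.~Reshetikhin, Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram, \emph{J. Amer. Math. Soc.} 16 (2003), 581--603.

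\end{thebibliography}

\end{document}
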